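\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Surface groups over global fields]
{Surface groups and $SL_2$ over global fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how close a 2 dimensional representation of a closed hyperbolic
surface group over a global field of positive characteristic can come to
being faithful. For any prime $p$ and any $d$ we construct a representation
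in $SL_2(\F_p[x,x^{-1}])$ such that the fundamental group of every proper
subsurface, of every cover of degree at most $d$, acts freely on one of two
Bruhat - Tits trees and so injects. Neither a polynomial ring nor a single
tree would do. This representation is a specialisation of a faithful one in
$SL_2(\F_p(x,y))$, which has the same property on two locally finite trees.
\end{abstract}

\maketitle

\section{\bf Introduction}

One way to make a finitely generated group act on locally finite trees is to
represent it by 2 by 2 matrices over a global field $K$ of positive
characteristic. Each place of $K$ supplies a Bruhat - Tits tree and the image
of the group acts properly on a product of finitely many of these. Let $S_g$
be the fundamental group of the closed orientable surface $\Sigma_g$ of genus
$g\geq 2$. Fisher, Larsen, Spatzier and Stover asked in \cite{flss}
Question 2 whether $S_g$ has a faithful representation in $PGL_2(K)$ for such
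a field $K$. As far as we know this remains open.

The known 2 dimensional embeddings in positive characteristic all need a
second transcendental. For $p\geq 5$ it is shown in \cite{flss} that $S_g$
embeds in $PGL_2$ of a finite extension of $\F_p(x,y)$. Button then gave
explicit embeddings in $SL_2(\F_p(x,y))$ for every $p$ (\cite{but}
Theorem 5.4 and Corollary 5.5). He deduced in \cite{but} Corollary 5.6 that
any finite set of non-identity elements of $S_g$ can be made loxodromic in a
faithful minimal action on a locally finite tree. Over $\F_p(x)$ itself one
can keep any finite set of elements alive by passing through a free group, as
in \cite{bau}. However every homomorphism from $S_g$ to a free group kills an
essential simple closed curve.

In this paper we work over the global field $\F_p(x)$, and we replace finite
sets of elements by infinite families of subgroups. Given $p,g$ and
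$d\geq 1$, our main result Theorem \ref{main} provides a representation
\[\rho:S_g\rightarrow SL_2(\F_p[x,x^{-1}])\]
with the following property. Take any cover of $\Sigma_g$ of degree at most
$d$ and cut it along any essential simple closed curve. Then the fundamental
group of each resulting piece acts freely on the Bruhat - Tits tree at $x=0$
or on the one at $x=\infty$, with translation lengths bounded below by a
fixed multiple of hyperbolic length. In particular $\rho$ is injective on
every proper subsurface group, so only filling curves can lie in its kernel.
Corollary \ref{opt} shows that the second tree is needed, and that no
polynomial ring over $\F_p$ can replace $\F_p[x,x^{-1}]$.

We also strengthen Button's results in their own setting. By Corollary
\ref{faith}, $\rho$ is the value at $y=0$ of a faithful representation in
$SL_2(\F_p(x,y))$ which has the same property on two locally finite trees.
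Corollary \ref{orb} then replaces his finite set by any finitely generated
subgroup of infinite index, together with all of its images under $Aut(S_g)$
at once. Along the way Example \ref{expl} gives a single explicit embedding
in $SL_2(\F_p(x,y))$ that serves for every prime, including 2.

We do not answer the question in \cite{flss}. Every element of $S_g$ is
covered by our theorem once $d$ is large enough, but $\rho$ depends on $d$
and we do not know whether it can be chosen to be faithful.

Section 2 sets up the actions and recalls the method of Shalen \cite{sha}
for amalgams, and Section 3 gives the obstructions. In Section 4 we show that
every simple closed curve is, either before or after a suitable Dehn twist,
far from a fixed curve. The argument is of the kind used by Hempel
\cite{hem} to find Heegaard splittings of high distance (see \cite{yos} for
a version with Dehn twists). In Section 5 we bend a representation by a unit
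of a quadratic order. Bending by units in order to stay inside an arithmetic
group is familiar in characteristic zero, for instance from \cite{bl}. The
point here is that the unit can imitate a high power of a Dehn twist at one
place while doing almost nothing at the other. The use of open conditions to
control a whole automorphism orbit is in the spirit of Minsky's primitive
stability \cite{min}. In characteristic zero, non-faithful representations
which kill no simple closed curve were found in \cite{cm}, \cite{lou} and
\cite{man}.

\section{\bf Actions on Bruhat - Tits trees}

\subsection{Subgroups carried by subsurfaces}

We fix a hyperbolic metric on $\Sigma_g$ and write $\ell(\gamma)$ for the
length of the closed geodesic representing $\gamma\in S_g$, with
$\ell(id)=0$. All covers are connected and all local fields are
non-archimedean.

If $k$ is a discretely valued field then $SL_2(k)$ acts on its Bruhat - Tits
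tree $T$ with kernel $\{\pm I\}$, and $M$ is loxodromic exactly when
$|\tr M|>1$ (see \cite{ser} II.1). When $k$ is local with residue field of
order $q$, the tree is $(q+1)$ regular. We then normalise so that a
uniformiser has absolute value $q^{-1}$, and a loxodromic element has
translation length $\|M\|_T=2\log_q|\tr M|$.

\begin{defn}
A subgroup $H$ of $S_g$ is {\bf $d$-geometric} if there is a cover $\Sigma'$
of $\Sigma_g$ of degree at most $d$ and an essential simple closed curve
$\delta$ in $\Sigma'$ such that $H$ is conjugate into the image of the
fundamental group of a component of $\Sigma'\setminus\delta$.

A pair of actions of $S_g$ on trees $T_1,T_2$ is {\bf $d$-free} if there is
$\epsilon>0$ such that for every $d$-geometric subgroup $H$ we can find
$i\in\{1,2\}$ with
\[\|\gamma\|_{T_i}\geq\epsilon\,\ell(\gamma)\quad\mbox{for all }\gamma\in H.\]
\end{defn}

In particular such an $H$ acts freely on $T_i$. The choice of hyperbolic
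metric only affects $\epsilon$. Note that every essential simple closed curve
generates a 1-geometric subgroup.

\begin{lem} \label{scott}
If $H\leq S_g$ is finitely generated and of infinite index then there is $d$
such that $\phi(H)$ is $d$-geometric for every $\phi\in Aut(S_g)$.
\end{lem}
\begin{proof}
We may assume $H$ is non-trivial. By Scott's theorem \cite{sco}, $H$ is the
fundamental group of a compact incompressible subsurface of a finite cover,
of degree $d$ say. This subsurface has boundary because $H$ has infinite
index, and we take $\delta$ to be a boundary curve. Any automorphism is
induced by a homeomorphism of $\Sigma_g$, which carries this picture to
another cover of degree $d$.
\end{proof}

\subsection{Bending}

A separating essential simple closed curve $c$ gives a splitting
$S_g=G_1*_{\langle c\rangle}G_2$, where $G_1,G_2$ are free and $c$ is not a
proper power in either. If $\rho$ is a representation of $S_g$ and $Z$
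commutes with $\rho(c)$, we write $\rho^Z$ for the representation which
equals $\rho$ on $G_1$ and $Z\rho Z^{-1}$ on $G_2$. We call this the
{\bf bend} of $\rho$ along $c$ by $Z$. The next two lemmas let us estimate
its traces.

\begin{lem} \label{dom}
Let $k$ be a field with a non-archimedean absolute value. For real $R>0$
define
\[{\mathcal D}_R=\{M\in SL_2(k):
|M_{22}|>\max(1,\,|M_{11}|,\,R^{-1}|M_{12}|,\,R|M_{21}|)\}.\]
(i) The set ${\mathcal D}_R$ is an open subsemigroup, on which
$|\tr M|=|M_{22}|$ is multiplicative.\\
(ii) Suppose $P,Q\in SL_2(k)$ have $P_{21}Q_{12}\neq 0$ and put
$D=\diag(t,1)$. If $R>|P_{11}/P_{21}|$ then $PDQD^{-1}\in{\mathcal D}_R$ once
$|t|$ is large. If all non zero entries of $P$ and $Q$ have absolute value 1
then it is enough that $1<R<|t|$.
\end{lem}
\begin{proof}
Take $M,M'\in{\mathcal D}_R$ and set $m=|M_{22}M'_{22}|$. As
$|M_{21}M'_{12}|<m$ we have $|(MM')_{22}|=m$. The ultrametric inequality
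bounds the entries $11$, $12$ and $21$ of $MM'$ strictly by $m$, $Rm$ and
$R^{-1}m$ respectively, which gives (i). For (ii) we read off the entries of
\[PDQD^{-1}=\begin{pmatrix}
P_{11}Q_{11}+t^{-1}P_{12}Q_{21}&tP_{11}Q_{12}+P_{12}Q_{22}\\
P_{21}Q_{11}+t^{-1}P_{22}Q_{21}&tP_{21}Q_{12}+P_{22}Q_{22}
\end{pmatrix}.\qedhere\]
\end{proof}

\begin{lem} \label{offd}
Let $F\leq SL_2(k)$ be a free group and let $C\in F\setminus\{I\}$ be a
diagonal matrix which is not a proper power in $F$. Then both off diagonal
entries of any $P\in F\setminus\langle C\rangle$ are non zero.
\end{lem}
\begin{proof}
Otherwise $\langle P,C\rangle$ is triangular, so it is a soluble subgroup of
$F$ and hence cyclic. This forces $P\in\langle C\rangle$.
\end{proof}

The following is a form of \cite{sha} Proposition 1.3 in which $\rho(c)$
need not be diagonalisable over the ground field.

\begin{prop} \label{shal}
Let $K$ have characteristic $p$ and suppose that
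$\rho:S_g\rightarrow SL_2(K)$ is injective on $G_1$ and on $G_2$. Then the
bend of $\rho$ along $c$ by $Z=I+y\rho(c)$ is a faithful representation in
$SL_2(K(y))$.
\end{prop}
\begin{proof}
As $\rho(c)$ has infinite order, its eigenvalues $\mu^{\pm 1}$ are distinct.
On diagonalising it over $K'=K(\mu)$, the matrix $Z$ becomes a multiple of
$\diag(t,1)$ where $t=(1+y\mu)/(1+y\mu^{-1})$ is transcendental over $K'$.
Give $K'(t)$ the absolute value $4^{\deg}$. An element not conjugate into
$G_1$ or $G_2$ is conjugate to a product of terms $ff'$ with
$f\in G_1\setminus\langle c\rangle$ and $f'\in G_2\setminus\langle c\rangle$.
By Lemmas \ref{offd} and \ref{dom} its image lies in a conjugate of
${\mathcal D}_2$ and so is not $I$. The other non-identity elements survive
by hypothesis.
\end{proof}

\begin{ex} \label{expl}
For any prime $p$ the following matrices in $SL_2(\F_p[u])$ generate a free
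group of rank 2:
\[A=\begin{pmatrix}1+u^2&u\\u&1\end{pmatrix},\qquad
B=\begin{pmatrix}1+u^4&u^2\\u^2&1\end{pmatrix}.\]
To see this, let $E_+(f)$ and $E_-(f)$ be the upper and lower elementary
matrices, so that $A=E_+(u)E_-(u)$ and $B=E_+(u^2)E_-(u^2)$. A reduced word
in $A,B$ is then an alternating product of matrices $E_\pm(f)$, each $f$
being one of $\pm u,\pm u^2,\pm(u^2-u)$. Apply it to the vector $(1,1)$. Each
factor strictly raises the larger of the two degrees, so the word is not $I$.

Now put $u=x$ and $Z=I+yABA^{-1}B^{-1}$. By Proposition \ref{shal} the
matrices $A,B,ZAZ^{-1},ZBZ^{-1}$ generate a copy of $S_2$ in
$SL_2(\F_p(x,y))$, whatever the prime $p$.
\end{ex}

\section{\bf Obstructions to using a single tree}

Before constructing anything we see what is the most that can be hoped for.
The next fact is standard.

\begin{prop} \label{ell}
In any action of $S_g$ on a simplicial tree, some essential simple closed
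curve acts elliptically.
\end{prop}
\begin{proof}
Subdivide so that no edge is inverted. Take an equivariant map from the
universal cover of $\Sigma_g$ to the tree which is transverse to the
midpoints of edges. The preimage of the midpoints descends to finitely many
disjoint simple closed curves, each of which is elliptic. We are done unless
they all bound discs. In that case the complement of these discs has
connected preimage in the universal cover. This preimage maps into the star
of one vertex, which is therefore fixed by all of $S_g$.
\end{proof}

\begin{co} \label{opt}
(i) No action of $S_g$ on one tree is free on every 1-geometric subgroup.\\
(ii) Every representation of $S_g$ in $SL_2(\F_p[x_1,\ldots,x_n])$ sends some
essential simple closed curve to an element of finite order.
\end{co}
\begin{proof}
Part (i) is immediate. For (ii) use the Bruhat - Tits tree of the discrete
valuation given by minus the total degree. An elliptic element has trace of
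degree at most zero, so this trace lies in $\F_p$ and the element has finite
order.
\end{proof}

\section{\bf Curves in finite covers}

In this section $\Sigma=\Sigma_2$ and $d$ is fixed. We regard $\Sigma$ as two
one-holed tori glued along a closed geodesic $c$. Thus
$S_2=F*_{\langle c\rangle}F'$, where $F$ is free of rank 2, $c$ is the
commutator of its generators and $F'$ is a second copy of $F$. Given a cover
$\Sigma'$, the full preimage of a curve or lamination is denoted by a prime.
There are only finitely many covers of degree at most $d$.

Two geodesics or laminations {\bf cross} if they meet transversely, and
laminations are always non-empty. We use the following standard facts, for
which see \cite{cb} and \cite{flp}.

(1) The geodesic laminations on a closed hyperbolic surface form a compact
space in the Hausdorff topology, and crossing is an open condition. If
weighted simple closed geodesics converge to a non zero measured lamination
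then each Hausdorff limit of these geodesics contains its support.

(2) If $\psi$ is pseudo-Anosov with attracting lamination $\lambda$ then
$\psi^m(c)$ converges projectively to $\lambda$. In any finite cover
$\lambda'$ is minimal and its complementary regions are ideal polygons. A
complete geodesic which does not cross $\lambda'$ is thus a leaf or a
diagonal, and so has $\lambda'$ in its closure.

(3) (\cite{fm} Proposition 3.4.) Let $W$ be a product of powers $r_j$, all of
the same sign, of the Dehn twists in disjoint curves $e_j$. Then for all
simple closed curves $\delta,\beta$ we have
\[\Big|\,i(W(\delta),\beta)-\sum_j|r_j|\,i(\delta,e_j)\,i(e_j,\beta)\,\Big|
\leq i(\delta,\beta).\]

\begin{lem} \label{far}
There is a separating simple closed geodesic $e$ in $\Sigma$ such that the
following holds in every cover $\Sigma'$ of degree at most $d$. If $\mu$ is a
geodesic lamination and some complete geodesic crosses neither $\mu$ nor $c'$
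then $\mu$ crosses $e'$.
\end{lem}
\begin{proof}
We show that the geodesic $e_m$ isotopic to $\psi^m(c)$ works for large $m$.
If not then for one cover $\Sigma'$ and infinitely many $m$ there are a
lamination $\mu_m$ not crossing $e_m'$ and a complete geodesic $\alpha_m$
crossing neither $\mu_m$ nor $c'$. Pass to limits $\mu$ and $\alpha$. By (1)
and (2), $\mu$ does not cross $\lambda'$ and hence contains $\lambda'$. Thus
$\alpha$ does not cross $\lambda'$, so it has $\lambda'$ in its closure. As
$\alpha$ does not cross $c'$, neither does $\lambda'$. This contradicts (2),
because a closed geodesic does not have $\lambda'$ in its closure.
\end{proof}

Fix such a curve $e$. It crosses $c$, as we see by taking both the lamination
and the complete geodesic in Lemma \ref{far} to be $e$. Write
$S_2=G_1*_{\langle e\rangle}G_2$ and let $\tau$ be the automorphism which is
the identity on $G_1$ and $\gamma\mapsto e\gamma e^{-1}$ on $G_2$. It is
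induced by a Dehn twist in $e$. Suppose the components $e_j$ of $e'$ cover
$e$ with degrees $m_j\leq d$. When $d!$ divides $n$, the $n$th power of this
twist lifts to the product $W_n$ of the $(n/m_j)$th powers of the twists in
the $e_j$.

Call an essential simple closed curve $\delta$ in $\Sigma'$
{\bf $L$-blocking} if every geodesic segment of length $L$ in $\Sigma'$
crosses $c'$ or crosses the geodesic isotopic to $\delta$. This property is
preserved on increasing $L$.

\begin{prop} \label{twist}
There are $L>\ell(e)$ and $n_0$ with the following property. If $n\geq n_0$
is a multiple of $d!$ and $\delta$ is an essential simple closed curve in a
cover of degree at most $d$ then $\delta$ or $W_n(\delta)$ is $L$-blocking.
\end{prop}
\begin{proof}
If not then in one cover $\Sigma'$ we can find simple closed geodesics
$\delta_r$, and numbers $L_r$ and $n_r$ tending to infinity, such that
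neither $\delta_r$ nor $W_{n_r}(\delta_r)$ is $L_r$-blocking. Let $w_r$ be
the length of $\delta_r$. On passing to a subsequence, $\delta_r/w_r$
converges to a non zero measured lamination $\nu$. Moreover segments of
length $L_r$ which cross neither $\delta_r$ nor $c'$, centred at their
midpoints, converge to a complete geodesic. By (1) this crosses neither the
support of $\nu$ nor $c'$. Hence Lemma \ref{far} gives $i(\nu,e_j)>0$ for
some $j$.

Now divide (3) by $n_rw_r$. We find that $W_{n_r}(\delta_r)/(n_rw_r)$
converges to the non zero measured lamination
$\sum_j m_j^{-1}i(\nu,e_j)\,e_j$. As $W_{n_r}(\delta_r)$ is not
$L_r$-blocking either, the same limiting argument produces a complete
geodesic that crosses neither $c'$ nor some component $e_j$. But $e_j$ is a
lamination which does not cross $e'$, contrary to Lemma \ref{far}.
\end{proof}

It is essential for what follows that $L$ does not depend on $n$. Say that
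$\gamma\in S_2\setminus\{id\}$ is {\bf $L$-transverse} if every segment of
length $L$ along its geodesic crosses $c$.

\begin{lem} \label{fin}
Given $L$, there are finite sets $X\subset F\setminus\langle c\rangle$ and
$X'\subset F'\setminus\langle c\rangle$ such that each $L$-transverse element
$\gamma$ is conjugate to a product $f_1f_1'\cdots f_lf_l'$ with $f_j\in X$,
$f_j'\in X'$ and $2l\geq\ell(\gamma)/L$.
\end{lem}
\begin{proof}
The crossings with $c$ cut the closed geodesic into $2l$ arcs of length at
most $L$, lying alternately in the two one-holed tori. Join each crossing
point to a base point on $c$ by a subarc of $c$. This writes a conjugate of
$\gamma$ as a product of loops of length at most $L+2\ell(c)$, and these
represent only finitely many elements. None lies in $\langle c\rangle$,
because a geodesic in the hyperbolic plane cannot cross the same lift of $c$
twice.
\end{proof}

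\section[Laurent polynomials]{\bf Laurent polynomials and pairs of
Bruhat - Tits trees}

We first carry out the construction in a setting which isolates what is
needed from the arithmetic.

\begin{thm} \label{gen}
Let $k_1,k_2$ be local fields with Bruhat - Tits trees $T_1,T_2$ and let
$\Lambda$ be a discrete subgroup of $G=SL_2(k_1)\times SL_2(k_2)$. Suppose
that $\Lambda$ contains a free group $\Phi$ of rank 2 such that every
non-identity element $M\in\Phi$ satisfies:\\
(a) $M$ is loxodromic on both trees, and\\
(b) the centraliser of $M$ in $\Lambda$ is cocompact in its centraliser in
$G$.

Then for any $g\geq 2$ and $d\geq 1$ there is a homomorphism
$\rho:S_g\rightarrow\Lambda$ whose action on $T_1,T_2$ is $d$-free. If $g=2$
then $\rho$ can be chosen so that all homomorphisms $S_2\rightarrow G$
sufficiently close to $\rho$ are also $d$-free.
\end{thm}
\begin{proof}
As $\Sigma_g$ covers $\Sigma_2$ with degree $g-1$, a $d$-geometric subgroup
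of $S_g$ is $d(g-1)$-geometric in $S_2$. We may therefore assume that $g=2$.
Take $e,\tau,L,n_0$ from Section 4 and $X,X'$ from Lemma \ref{fin}. A
subscript $i$ on a representation or an element will mean its projection to
$SL_2(k_i)$.

We start with a representation that factors through $\Phi$. Let
$\theta:S_2\rightarrow\Phi$ fold $F'$ onto $F$ and then identify $F$ with
$\Phi$. Let $\sigma$ be the bend of $\theta$ along $c$ by $\theta(c)^N$, so
that $\sigma$ also takes values in $\Phi$. By (a), each $\theta_i$ is
injective on $F$ and on $F'$, and we can choose a basis of $k_i^2$ in which
$\theta_i(c)=\diag(\mu_i,\mu_i^{-1})$ with $|\mu_i|>1$. In this basis we have
\[\sigma_i(ff')=\theta_i(f)D\theta_i(f')D^{-1},\qquad D=\diag(\mu_i^{2N},1),\]
for $f\in X$ and $f'\in X'$. There are only finitely many such pairs. Thus by
Lemmas \ref{offd} and \ref{dom}(ii) we can fix $R$ and then $N$ so that, for
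both $i$, the representation $\sigma_i$ lies in the open set
\[{\mathcal U}_i=\{\eta:S_2\rightarrow SL_2(k_i)\ |\
\eta(ff')\in{\mathcal D}_R\mbox{ for all }f\in X,\ f'\in X'\}.\]
Each $\eta(ff')$ here has translation length at least 2, and by Lemma
\ref{dom}(i) these lengths add when we multiply. So Lemma \ref{fin} gives
\begin{equation} \label{est}
\|\eta(\gamma)\|_{T_i}\geq\ell(\gamma)/L\quad
\mbox{for }\eta\in{\mathcal U}_i\mbox{ and all $L$-transverse }\gamma.
\end{equation}

Next we bend $\sigma$ along $e$. As $e$ crosses $c$ and $L>\ell(e)$, the
element $e$ is $L$-transverse. Hence $M=\sigma(e)$ is a non-identity element
of $\Phi$. Its centraliser in $G$ is an abelian group $C=C_1\times C_2$ with
$C_i\cong k_i^*$. Since ${\mathcal U}_i$ is open, there is a neighbourhood
$O_i$ of $I$ in $C_i$ such that the bend $\sigma_i^w$ along $e$ lies in
${\mathcal U}_i$ for every $w\in O_i$.

By (b) the group $C/(C\cap\Lambda)$ is compact, so arbitrarily high powers of
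$(I,M_2^{d!})$ lie arbitrarily close to its identity. We can therefore find a
multiple $n\geq n_0$ of $d!$ and an element $z=(z_1,z_2)$ of $C\cap\Lambda$
such that
\[z_1\in O_1\quad\mbox{and}\quad w:=M_2^{-n}z_2\in O_2.\]
Let $\rho=\sigma^z$ be the bend along $e$, which takes values in $\Lambda$.
Then $\rho_1=\sigma_1^{z_1}$. Also $\rho_2=\sigma_2^w\circ\tau^n$, because
both sides equal $\sigma_2$ on $G_1$ and equal its conjugate by $M_2^nw=z_2$
on $G_2$. Consequently
\begin{equation} \label{open}
\rho_1\in{\mathcal U}_1\quad\mbox{and}\quad
\rho_2\circ\tau^{-n}\in{\mathcal U}_2.
\end{equation}

This is an open condition, so it remains to show that it implies the action
is $d$-free. Let $H$ be $d$-geometric by way of the curve $\delta$ in the
cover $\Sigma'$, and take $\gamma\in H\setminus\{id\}$. The geodesic of
$\gamma$ has a closed lift to $\Sigma'$ that does not cross the geodesic of
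$\delta$. Likewise the geodesic of $\tau^n(\gamma)$ has a closed lift that
does not cross the geodesic of $W_n(\delta)$. By Proposition \ref{twist}
there are two cases, and they do not depend on $\gamma$.

If $\delta$ is $L$-blocking then $\gamma$ is $L$-transverse, so (\ref{est})
and (\ref{open}) give $\|\rho(\gamma)\|_{T_1}\geq\ell(\gamma)/L$. If
$W_n(\delta)$ is $L$-blocking then $\tau^n(\gamma)$ is $L$-transverse and we
obtain
\[\|\rho(\gamma)\|_{T_2}=
\|(\rho_2\circ\tau^{-n})(\tau^n(\gamma))\|_{T_2}\geq
\ell(\tau^n(\gamma))/L\geq\ell(\gamma)/(\kappa L),\]
where $\kappa\geq 1$ is a Lipschitz constant for a diffeomorphism inducing
$\tau^{-n}$. Thus we can take $\epsilon=1/(\kappa L)$.
\end{proof}

Now let $T_0$ and $T_\infty$ be the $(p+1)$ regular trees of the completions
$\F_p((x))$ and $\F_p((1/x))$ of $\F_p(x)$.

\begin{thm} \label{main}
For any prime $p$, any $g\geq 2$ and any $d\geq 1$ there is a representation
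$\rho:S_g\rightarrow SL_2(\F_p[x,x^{-1}])$ whose action on $T_0,T_\infty$ is
$d$-free. In particular $\rho$ is injective on every $d$-geometric subgroup.
\end{thm}
\begin{proof}
Write $K=\F_p(x)$ and ${\mathcal O}=\F_p[x,x^{-1}]$. The ring ${\mathcal O}$
is discrete in the product of the two completions, so
$\Lambda=SL_2({\mathcal O})$ is discrete in $G$. Let $\Phi=\langle A,B\rangle$
be the free group in Example \ref{expl}, but now with
\[u=x+x^{-2}.\]
A non-identity element $M\in\Phi$ has infinite order, so its trace is a
polynomial in $u$ of some degree $m\geq 1$. This has a pole of order $m$ at
$\infty$ and a pole of order $2m$ at 0, which gives (a) in Theorem \ref{gen}.

The unequal poles are also what gives (b). If the eigenvalues of $M$ lay in
$K$ then they would be units of the integrally closed ring ${\mathcal O}$.
The trace would then be $\zeta x^r+\zeta^{-1}x^{-r}$ for some
$\zeta\in\F_p^*$, which has poles of equal order. Hence $K[M]$ is a quadratic
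field extension of $K$. It is separable and both 0 and $\infty$ split in it,
since $M$ has distinct eigenvalues in each completion.

There are thus four places of $K[M]$ above 0 and $\infty$. By Dirichlet's
$S$-unit theorem (\cite{ros} Chapter 14), the integral closure of
${\mathcal O}$ in $K[M]$ has unit group of rank 3. The same is true of the
order ${\mathcal O}[M]$, because the quotient by the conductor is finite. As
${\mathcal O}^*$ has rank 1, the units of ${\mathcal O}[M]$ with determinant 1
contain a copy of $\Z^2$. This is a discrete subgroup of the centraliser of
$M$ in $G$. That centraliser is the product of $\Z^2$ with a compact group,
so our subgroup is cocompact in it. Now apply Theorem \ref{gen}.
\end{proof}

On restoring the second variable we obtain representations which are faithful
as well.

\begin{co} \label{faith}
Given $p,g,d$, the representation $\rho$ in Theorem \ref{main} can be taken
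to be the value at $y=0$ of a faithful representation
$\tilde\rho:S_g\rightarrow SL_2(\F_p(x,y))$ with the following property.
There are two discrete valuations on $\F_p(x,y)$ with residue field $\F_p$
such that the resulting actions of $S_g$ on two $(p+1)$ regular trees are
both faithful and together are $d$-free.
\end{co}
\begin{proof}
As before it is enough to treat $g=2$. The subgroups $F$ and $F'$ are
1-geometric, so $\rho$ is injective on each of them. By Proposition
\ref{shal}, the bend $\tilde\rho$ of $\rho$ along $c$ by $I+y\rho(c)$ is
faithful. Each of the two completions of $\F_p(x)$ is uncountable, so it
contains arbitrarily small elements that are transcendental over $\F_p(x)$.
Sending $y$ to such an element embeds $\F_p(x,y)$ in that completion and
brings $\tilde\rho$ as close to $\rho$ as we like. The last part of Theorem
\ref{gen} now shows that the pair of actions is $d$-free. Each action is
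faithful because a torsion free group contains no non-trivial scalar matrix
of determinant 1.
\end{proof}

Note: these actions can be made minimal. Neither has a global fixed point,
for otherwise every essential simple closed curve would be loxodromic on the
other tree, contrary to Proposition \ref{ell}. Each therefore has a minimal
invariant subtree, which has at least three ends as $S_g$ is not virtually
soluble. Only $\pm I$ can fix three ends, so the action on this subtree is
still faithful.

\begin{co} \label{orb}
Let $H_1,\ldots,H_m$ be finitely generated subgroups of infinite index in
$S_g$ and let $\gamma_1,\ldots,\gamma_r$ be non-identity elements. Then
$\rho$ and $\tilde\rho$ can be chosen so that, for both of them and for every
$\phi\in Aut(S_g)$:\\
(i) each subgroup $\phi(H_j)$ acts freely on one of the two trees, and\\
(ii) on one of the two trees all of $\phi(\gamma_1),\ldots,\phi(\gamma_r)$
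are loxodromic.
\end{co}
\begin{proof}
Part (i) follows on taking $d$ large enough in Lemma \ref{scott}. For (ii),
take a finite index subgroup $S_h$ of $S_g$ with $2h>r$ and let $H$ be
generated by positive powers of $\gamma_1,\ldots,\gamma_r$ that lie in $S_h$.
Finite index subgroups of $S_h$ need at least $2h$ generators, so $H$ has
infinite index and we add it to the list in (i).
\end{proof}

For instance, the closed curves with at most a given number of
self-intersections fall into finitely many orbits under $Aut(S_g)$. Thus one
representation in $SL_2(\F_p[x,x^{-1}])$ makes every essential curve of this
kind loxodromic on $T_0$ or on $T_\infty$.

Let us end by saying what is left of the question in \cite{flss}. Vertex
stabilisers for the action of $SL_2(\F_p[x,x^{-1}])$ on $T_0\times T_\infty$
are finite, so $S_g$ acts properly on this product under $\rho$ exactly when
$\rho$ is faithful. Our estimates say nothing about an element $\gamma$ for
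which neither $\gamma$ nor $\tau^n(\gamma)$ is $L$-transverse, and such
elements exist for every choice of the parameters. By Lemma \ref{scott}, a
single representation that is injective on all $d$-geometric subgroups for
all $d$ would be faithful. It is this change in the order of the quantifiers
that we have been unable to make.

\end{document}
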